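\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Td}{\widetilde}
\newcommand{\I}{\mathcal I}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the full asymptotic expansion of Boutet de Monvel--Sj\"ostrand}
\author{Claude}
\date{Autonomous unpublished manuscript}

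\begin{document}
\begin{abstract}
We determine all coefficients of the Boutet de Monvel--Sj\"ostrand expansion on every compact embeddable strongly pseudoconvex CR manifold. They are the Tian--Yau--Zelditch coefficients of the Lorentz--K\"ahler metric with potential $|z_0|^2r$, where $r$ is a defining function. From this we express the third and fourth coefficients through the Tanaka--Webster curvature and torsion, and we identify the Weyl invariants in Fefferman's expansion of the Bergman kernel.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main results}

Let $(X,T^{1,0}X)$ be a compact orientable strongly pseudoconvex CR manifold of dimension $2n+1$, $n\geq1$, with a volume form $dV$. The Szeg\H{o} projection $\Pi$ maps $L^2(X,dV)$ orthogonally onto $\operatorname{Ker}\ddbar_b$. Its kernel $\Pi(x,y)$ with respect to $dV$ is the Szeg\H{o} kernel. We assume throughout that $\ddbar_b$ has closed range in $L^2$, or equivalently that $X$ is embeddable. Every point then has a neighborhood $D$ that can be realized as a hypersurface $\{r=0\}$ in an open subset of $\mathbb C^{n+1}$, with $r<0$ on the pseudoconvex side. For a smooth function $v$ on this open set, $v(z,\ol w)$ denotes an almost analytic extension. Our starting point is the theorem of Boutet de Monvel and Sj\"ostrand \cite[Theorem 1.5]{BS}. For abstract CR manifolds, see also \cite{Hs10,HM} and \cite[Section 3.2]{HS}.

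\begin{theorem}[Boutet de Monvel--Sj\"ostrand]\label{t:BS}
The operator $\Pi$ is continuous on $\C^\infty(X)$, and its kernel is smooth off the diagonal. If $r$ is strictly plurisubharmonic and $D$ is small, then
\begin{equation}\label{e:BS}
\Pi(x,y)\equiv\int_0^\infty e^{t\,r(x,\ol y)}c(x,y,t)\,dt\mod\C^\infty(D\times D)
\end{equation}
for a classical symbol $c\sim\sum_{j\geq0}c_j(x,y)t^{n-j}$.
\end{theorem}

Catlin \cite{Cat} and Zelditch \cite{Zel} applied this theorem to circle bundles and obtained the Bergman kernel expansion for powers of a positive line bundle. Lu \cite{Lu} computed the first four coefficients of that expansion, and Xu \cite{Xu} found a closed formula for all of them.

Less is known about \eqref{e:BS} itself. The leading coefficient is in \cite{BS}. Hsiao and Shen \cite{HS} showed that, after a normalization, the second is $R/4\pi^{n+1}$, where $R$ is the Tanaka--Webster scalar curvature. Their result was extended to Reeb invariant volume forms by Chang, Herrmann and Hsiao \cite{CHH}, and to Toeplitz operators by Hsiao and Shabtai \cite{HSh}. When the pseudohermitian torsion vanishes, Palmieri and Shen \cite{PS} identified all coefficients with those of the transverse K\"ahler metric; see also \cite{HHL,EXX}. In the presence of torsion there is no transverse K\"ahler metric. In that generality, Hirachi \cite{Hir93} computed the third coefficient for $n=1$. There is also an algorithm of Boutet de Monvel \cite{BdM}, based on work of Kashiwara, which produces terms of the expansion in Moser coordinates; see \cite{HKN} for the Szeg\H{o} kernel. Here we give a formula for every coefficient, with no condition on the dimension, the torsion or the volume form.

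We now state the results; the notation is explained in Section~\ref{s:prelim}. Fix a contact form $\theta$ with positive Levi form (this is $-\omega_0$ in \cite{HS}), and let $T$ be its Reeb field. Write
\[
dV=e^{-f}dV_\theta,\qquad dV_\theta=\frac1{n!}\,\theta\wedge\Big(\frac{d\theta}2\Big)^n .
\]
Take any defining function $r$ with $\frac1i\pr r|_D=\theta$, and extend $f$ smoothly off $D$ in any way. Following Fefferman \cite{F76}, add a variable $z_0\in\mathbb C^*$ and put
\begin{equation}\label{e:ambient}
\Psi(z_0,z)=|z_0|^2r(z),\qquad
J[r]=-\det\begin{pmatrix}r&r_{\ol k}\\ r_j&r_{j\ol k}\end{pmatrix}.
\end{equation}
Near $\mathbb C^*\times D$, the function $\Psi$ is the potential of a K\"ahler metric of signature $(n+1,1)$. We call it the \emph{ambient metric}, although we impose no Monge--Amp\`ere equation on $r$.

Let $a_j(\Psi,f)$ be the universal coefficients of the Bergman kernel expansion for the weight $e^{-k\Psi-f}$. They are curvature expressions, so they make sense in any signature (Section~\ref{s:TYZ}). Put
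\begin{equation}\label{e:bj}
b_j(z)=a_j(\Psi,f)(1,z),\qquad j=0,1,2,\ldots.
\end{equation}

\begin{theorem}\label{t:main}
For every such choice of $r$ and $f$, and for $D$ small,
\begin{equation}\label{e:main}
\Pi(x,y)\equiv\frac1{2\pi^{n+1}}\int_0^\infty e^{t\,r(x,\ol y)}\sum_{j=0}^\infty b_j(x,\ol y)\,t^{n-j}\,dt\mod\C^\infty(D\times D).
\end{equation}
\end{theorem}

The sum is asymptotic. If $r$ is not strictly plurisubharmonic, the ray of integration is slightly rotated, as in \eqref{e:ray}. For $dV=dV_\theta$ we may take $f=0$, and then every $b_j$ is given by Xu's closed formula \eqref{e:Xu}.

The symbol in \eqref{e:BS} is not unique. To obtain functions on $X$, we restrict the kernel to the Reeb orbit $\gamma_p(\tau)=\exp(\tau T)p$ and define $A_j(p)$ by
\begin{equation}\label{e:Aj}
\Pi(\gamma_p(\tau),p)\equiv\int_0^\infty e^{i\tau t}\sum_{j=0}^\infty A_j(p)\,t^{n-j}\,dt
\qquad\text{near }\tau=0 .
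\end{equation}
Fourier inversion shows that the $A_j(p)$ are unique. In the normal form of \cite[Section 3.2]{HS}, the phase $\Phi$ satisfies $T_x\Phi=1$ and the coefficients satisfy $T_xA_j(x,y)=0$. Hence our $A_j(p)$ is the value $A_j(p,p)$ of that paper.

We call $r$ \emph{adapted} to $\theta$ if $\frac1i\pr r|_D=\theta$ and $\det(r_{j\ol k})=O(r^\infty)$. Such an $r$ exists and is unique modulo $O(r^\infty)$. Let $\xi$ be the $(1,0)$ vector field with $\xi r=1$ which is $\pr\ddbar r$-orthogonal to $\operatorname{Ker}\pr r$.

For the explicit formulas we use a unitary frame and sum over repeated indices. Let $\Rm=(R_{\alpha\ol\beta\gamma\ol\delta})$, $\Ric=(R_{\alpha\ol\beta})$ and $R$ be the Tanaka--Webster curvatures, let $\mathcal A_{\alpha\beta}$ be the torsion, and let $\Delta v=\frac12(v_{,\alpha\ol\alpha}+v_{,\ol\alpha\alpha})$. Put
\begin{equation}\label{e:abbr}
\begin{gathered}
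Q_{\alpha\beta}=i\mathcal A_{\alpha\beta},\quad Q_{\ol\alpha\ol\beta}=\ol{Q_{\alpha\beta}},\quad
M_{\alpha\ol\beta}=Q_{\alpha\gamma}Q_{\ol\gamma\ol\beta},\quad q=|\mathcal A|^2,\\
V_\alpha=Q_{\alpha\beta,\ol\beta},\quad U=V_{\alpha,\ol\alpha},\quad
E_{\alpha\ol\beta}=R_{\alpha\ol\beta\gamma\ol\delta}R_{\delta\ol\gamma}+4RR_{\alpha\ol\beta}.
\end{gathered}
\end{equation}
Lu's polynomials, written with the Tanaka--Webster connection, are
\begin{equation}\label{e:Lu}
\begin{split}
L_2={}&\tfrac13\Delta R+\tfrac1{24}\big(|\Rm|^2-4|\Ric|^2+3R^2\big),\\
L_3={}&\tfrac18\Delta^2R+\tfrac1{48}\Delta\big(|\Rm|^2-4|\Ric|^2+8R^2\big)-\tfrac1{24}\re E_{\alpha\ol\beta,\beta\ol\alpha}\\
&+\tfrac1{48}R\big(|\Rm|^2-4|\Ric|^2+R^2\big)\\
&+\tfrac1{24}R_{\beta\ol\alpha}\big(R_{\alpha\ol\gamma}R_{\gamma\ol\beta}+R_{\alpha\ol\beta\gamma\ol\delta}R_{\delta\ol\gamma}-R_{\alpha\ol\gamma\delta\ol\epsilon}R_{\gamma\ol\beta\epsilon\ol\delta}\big).
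\end{split}
\end{equation}

\begin{theorem}\label{t:coef}
If $r$ is adapted to $\theta$, then for every $j\geq0$,
\begin{equation}\label{e:allA}
A_j=\frac1{2\pi^{n+1}}\sum_{m=0}^j\binom{j-n-1}{m}\,\xi^mb_{j-m}\qquad\text{on }D .
\end{equation}
Suppose that $dV=dV_\theta$. Then each $A_j$ is a universal polynomial in the Tanaka--Webster curvature, the torsion and their covariant derivatives. We have $2\pi^{n+1}A_0=1$, $2\pi^{n+1}A_1=\frac12R$, and
\begin{equation}\label{e:A23}
\begin{split}
2\pi^{n+1}A_2&=B_2+\tfrac{i(n-1)}4\,TR,\\
2\pi^{n+1}A_3&=B_3+\tfrac{i(n-2)}2\,TB_2-\tfrac{(n-1)(n-2)}{16}\,T^2R,
\end{split}
\end{equation}
where
\begin{equation}\label{e:B2}
B_2=L_2+\frac{n+1}6\im\mathcal A_{\alpha\beta,\ol\beta\ol\alpha}+\frac{n^2-1}6\,|\mathcal A|^2
\end{equation}
and
\begin{equation}\label{e:B3}
\begin{split}
B_3=L_3+\frac1{24}\re\Big[&-2(n+1)\Delta U-\tfrac14(n-2)^2T^2R\\
&+(n+1)(n-2)\big(\Delta q-in\,Q_{\alpha\beta,0}Q_{\ol\alpha\ol\beta}\big)\\
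&+(5n-4)(Q_{\alpha\beta}R_{,\ol\alpha})_{,\ol\beta}-2n(n+1)(Q_{\alpha\beta}V_{\ol\alpha})_{,\ol\beta}\\
&-2(n-2)\big(Q_{\alpha\gamma,\ol\delta}R_{\delta\ol\gamma}+4RV_\alpha\big)_{,\ol\alpha}\\
&-nR_{\beta\ol\alpha\delta\ol\gamma}Q_{\alpha\gamma,\ol\beta\ol\delta}+2n|Q_{\alpha\beta,\ol\gamma}|^2\\
&+2(2n+1)\big(R_{\beta\ol\alpha}V_{\alpha,\ol\beta}-|V|^2\big)+2(n-6)RU\\
&+(n^2-2n+4)R_{\beta\ol\alpha}M_{\alpha\ol\beta}+2(n^2-3n+1)Rq\Big].
\end{split}
\end{equation}
\end{theorem}

The value of $A_1$ is the theorem of \cite{HS}. On the diagonal, the coefficient of $\log(-r)$ in $\Pi$ is $-A_{n+1}$. For $n=1$, \eqref{e:B2} reads $B_2=\frac13(\Delta R+\im\mathcal A_{11,\ol1\ol1})$, which is Hirachi's formula \cite{Hir93}. For $n=2$, \eqref{e:B3} gives the logarithmic coefficient in dimension five for an arbitrary contact form.

Theorem~\ref{t:main} also determines the boundary singularity of the Bergman kernel.

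\begin{corollary}\label{c:Bergman}
Let $\Omega=\{r<0\}\subset\mathbb C^{n+1}$ be a smoothly bounded strongly pseudoconvex domain, where $r$ is any defining function, and let $K$ be its Bergman kernel. Form the $b_j$ with $f=\log J[r]$. Then, at the boundary and modulo $\C^\infty(\ol\Omega)$,
\begin{equation}\label{e:Berg}
\pi^{n+1}K(z,z)\sim\sum_{j=0}^{n+1}\frac{(n+1-j)!\,b_j}{(-r)^{n+2-j}}-\sum_{m=0}^\infty\frac{b_{n+2+m}\,r^m}{m!}\log(-r).
\end{equation}
If $r$ is Fefferman's defining function, that is, $J[r]=1+O(r^{n+2})$, then
\begin{equation}\label{e:BergF}
\pi^{n+1}K(z,z)=\sum_{j=0}^{n+1}\frac{(n+1-j)!\,a_j(\Psi,0)(1,z)}{(-r)^{n+2-j}}+O\big(|\log(-r)|\big).
\end{equation}
\end{corollary}

Fefferman \cite{F79} and Bailey, Eastwood and Graham \cite{BEG} proved by invariant theory that an expansion like \eqref{e:BergF} holds with some universal Weyl invariants of the ambient metric. Hirachi \cite{Hir00} extended this to the logarithmic term. Formula \eqref{e:BergF} identifies such invariants explicitly, and its proof uses no parabolic invariant theory. The question of a link between Fefferman's program and the line bundle expansion is raised in the introductions of \cite{Lu} and \cite{Xu}.

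The main point of the proof is Proposition~\ref{p:repr}. When the reproducing formula of the ambient metric is applied to functions homogeneous of degree $-n-1$ in $z_0$, a change of variables turns it into the reproducing formula of $\Pi$.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations and oscillatory integrals}\label{s:osc}
The sign $\equiv$ means equality modulo smooth kernels. A function of $(x,y)$ is \emph{flat} if it vanishes to infinite order on the diagonal. An almost analytic extension $v(z,\ol w)$ equals $v(z)$ for $w=z$, and $\ddbar_zv$ and $\pr_wv$ are flat. Its Taylor series at $(p,p)$ is that of $v$ at $p$, with $\ol z$ replaced by $\ol w$. We write $S^d_{\rm cl}$ for the classical symbols $c\sim\sum_jc_j(x,y)t^{d-j}$, and we take them to vanish for $t\leq1$.

Given $r$, fix a constant $C$ so large that $r'=r+Cr^2$ is strictly plurisubharmonic near $D$. Put $G=1+Cr(z,\ol w)$, so that $r'(z,\ol w)=G\,r(z,\ol w)$. Taylor's formula gives
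\begin{equation}\label{e:pos}
2\re r'(z,\ol w)\leq r'(z)+r'(w)-\varepsilon|z-w|^2,\qquad\varepsilon>0,
\end{equation}
for $z$ close to $w$. Integrals with phase $r$ are taken over the ray $G\,\mathbb R_+$. This means that
\begin{equation}\label{e:ray}
\int_0^\infty e^{tr}\sum_jc_jt^{d-j}\,dt:=\int_0^\infty e^{tr'}c'\,dt,\qquad c'\sim\sum_jG^{d+1-j}c_jt^{d-j}.
\end{equation}
For $m\geq0$, and in the sense of boundary values, the individual terms are
\begin{equation}\label{e:terms}
\int_1^\infty e^{tr}t^m\,dt\equiv\frac{m!}{(-r)^{m+1}},\qquad
\int_1^\infty e^{tr}t^{-m-1}\,dt\equiv-\frac{r^m}{m!}\log(-r).
\end{equation}

Let $\mathcal J$ be the ideal of functions on $D\times D$ generated by $r'(x,\ol y)$ and the flat functions. We use three standard facts about $\int_0^\infty e^{tr'}c\,dt$ with $c\in S^d_{\rm cl}$, all local near the diagonal; see \cite{MS,BS}.
\begin{enumerate}
\item[(F1)] If all $c_j$ are flat, the integral is smooth.
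\item[(F2)] If $c_0\in\mathcal J$, integration by parts in $t$ replaces $c$ by a symbol in $S^{d-1}_{\rm cl}$.
\item[(F3)] If the integral is smooth, its principal symbol vanishes, that is, $c_0\in\mathcal J$.
\end{enumerate}

\subsection{Formal stationary phase}
Let $F=\frac12\langle Hx,x\rangle+F_3$ be a complex formal power series, with $H$ invertible and $F_3=O(|x|^3)$. For a formal series $u$ in $x$ and $k^{-1}$, put
\begin{equation}\label{e:I}
\I(F,u)=\sum_{\mu,\nu\geq0}\frac{k^{\mu-\nu}}{\mu!\,\nu!}\Big(-\frac12\langle H^{-1}\pr,\pr\rangle\Big)^\nu(F_3^\mu u)(0).
\end{equation}
Only terms with $2\nu\geq3\mu$ are nonzero, so this is a power series in $k^{-1}$. Suppose that $F$ and $u$ are smooth, $\re F\leq0$, and $u$ is supported near $0$. Then the stationary phase formula \cite[Theorem 7.7.5]{Hor} says that
\begin{equation}\label{e:SP}
\int e^{kF}u\,dx\sim\det\Big(\!-\frac{kH}{2\pi}\Big)^{-1/2}\I(F,u).
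\end{equation}

\begin{lemma}\label{l:formal}
{\rm(a)} If $\kappa$ is a complex formal change of variables fixing $0$, then
\[
\I\Big(F\circ\kappa,\ (u\circ\kappa)\frac{\det\kappa'}{\det\kappa'(0)}\Big)=\I(F,u).
\]
{\rm(b)} If $x=(y,s,\varrho)$ and $u$ does not depend on $s$, then $\I(F(y)+s\varrho,u)=\I(F,u|_{\varrho=0})$.
\end{lemma}

\begin{proof}
For each power of $k$, (a) is a rational identity in finitely many Taylor coefficients of $F$, $u$ and $\kappa$. By \eqref{e:SP} it holds when these coefficients are real and $H$ is negative definite. Such data are Zariski dense, so (a) always holds. In (b), the extra part of the operator in \eqref{e:I} is $-\pr_s\pr_\varrho$, which annihilates series independent of $s$.
\end{proof}

\subsection{Bergman kernel coefficients in any signature}\label{s:TYZ}
In this subsection $\Psi$ and $f$ are arbitrary real smooth functions near $P\in\mathbb C^m$, and $g=(\Psi_{I\ol J})$. Suppose first that $g>0$. The Bergman kernel for the measure $e^{-k\Psi-f}\det g\,dW$, where $dW$ is Lebesgue measure, has the local expansion
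\[
\Big(\frac k\pi\Big)^me^{k\Psi(Z,\ol W)}\sum_{j\geq0}k^{-j}a_j(Z,\ol W),\qquad a_j=a_j(\Psi,f),\quad a_0=e^f .
\]
We need its reproducing property \cite[Section 2]{BBS}. Let $\Psi$ and $f$ be real analytic, and let $\psi$ be a cut-off function, equal to $1$ near $P$ and supported in a small ball. Then, for $u$ holomorphic on that ball and every $l$,
\begin{equation}\label{e:BBS}
\begin{split}
u(P)={}&\Big(\frac k\pi\Big)^m\int\psi\,e^{k\Psi(P,\ol W)}\sum_{j\leq l}k^{-j}a_j(P,\ol W)\,u\,e^{-k\Psi-f}\det g\,dW\\
&+O(k^{m-l})\,e^{k\Psi(P)/2}\,\|ue^{-k\Psi/2}\|_{L^2}.
\end{split}
\end{equation}

The function $e^{-f}a_j$ is a universal sum of complete contractions, of weight $j$, of covariant derivatives of the curvature and of $\pr\ddbar f$; see \cite{Lu} and \cite[Section 4.1]{MM}. In particular, it is a polynomial in $(\det g)^{-1}$ and the derivatives of $\Psi$ and $f$, and it contains at most $2j$ derivatives of $f$. We use the same polynomial to define $a_j(\Psi,f)$ whenever $\det g\neq0$.

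A rational identity in the derivatives of $\Psi$ and $f$ that holds for $g>0$ holds in every signature. Thus $a_j$ is independent of the holomorphic coordinates, it is unchanged by taking the product with the flat line $\mathbb C$, and
\begin{equation}\label{e:scale}
a_j(\lambda\Psi,f)=\lambda^{-j}a_j(\Psi,f),\qquad\lambda>0 .
\end{equation}

Our sign convention is $R_{I\ol JK\ol L}=-\pr_K\pr_{\ol L}g_{I\ol J}$ at the center of normal coordinates. It is opposite to Lu's for the full tensor, and the same for the Ricci and scalar curvatures. For $f=0$, \cite[Theorem 1.1]{Lu} gives
\begin{equation}\label{e:LuK}
a_1=\tfrac12R,\qquad a_2=L_2,\qquad a_3=L_3,
\end{equation}
where \eqref{e:Lu} is now read with the curvature, connection and contractions of $g$. For $f=0$ and any $j$, \cite[Theorem 1.2]{Xu} gives, at the center of normal coordinates,
\begin{equation}\label{e:Xu}
a_j=\sum_\Gamma(-1)^{c(\Gamma)}\frac{\det(M_\Gamma-I)}{|\operatorname{Aut}\Gamma|}\,\Gamma(\Psi).
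\end{equation}
Here $\Gamma$ runs over the directed multigraphs that have $j$ more edges than vertices, have all indegrees and outdegrees at least $2$, and whose $c(\Gamma)$ components are strongly connected. The matrix $M_\Gamma$ is the adjacency matrix. The scalar $\Gamma(\Psi)$ is formed by placing $\pr^a\ddbar^b\Psi$ at each vertex of outdegree $a$ and indegree $b$, and contracting along the edges with $g^{-1}$.

The reproducing property survives in any signature as a formal identity.

\begin{lemma}\label{l:R}
Let $\det g(P)\neq0$. Let $\chi$ and $h$ be formal power series in $W-P$, with $\chi(P)=0$ and $\pr\chi(P)=\pr\Psi(P)$. Then, in the independent variables $W-P$ and $\ol W-\ol P$,
\begin{equation}\label{e:R}
\I\Big(\Psi(P,\ol W)-\Psi(W,\ol W)+\chi(W),\ \ h\,e^{-f}\frac{\det g}{\det g(P)}\sum_jk^{-j}a_j(P,\ol W)\Big)=h(P).
\end{equation}
\end{lemma}

\begin{proof}
The phase vanishes to second order at $P$. Its Hessian has $\ol W\ol W$ block $0$ and $W\ol W$ block $-g(P)$, so it is invertible. Each coefficient of \eqref{e:R} is a rational identity in finitely many Taylor coefficients of $\Psi,f,\chi,h$. By Zariski density we may assume that all four are polynomials, that $\Psi$ and $f$ are real, that $g(P)>0$, and that $\chi_{IJ}(P)-\Psi_{IJ}(P)$ is small.

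In that case both the real part of the phase and $2\re\chi-\Psi+\Psi(P)$ are at most $-\varepsilon|W-P|^2$ near $P$. Apply \eqref{e:BBS} to $u=e^{k\chi}h$. The error is $O(k^{m-l})$, and the determinant factor in \eqref{e:SP} is $(\pi/k)^m/\det g(P)$. Since $l$ is arbitrary, \eqref{e:R} follows.
\end{proof}

\subsection{Pseudohermitian geometry}
We follow the conventions of \cite{Lee}. Let $Z_\alpha$ be a frame of $T^{1,0}X$ and $\theta^\alpha$ the dual forms with $\theta^\alpha(T)=0$. We choose the frame so that $d\theta=ih_{\alpha\ol\beta}\theta^\alpha\wedge\theta^{\ol\beta}$ with $h_{\alpha\ol\beta}$ the identity matrix. The Tanaka--Webster connection $\nabla Z_\alpha=\omega_\alpha{}^\beta Z_\beta$ and the symmetric torsion tensor $\mathcal A_{\alpha\beta}$ are determined by
\begin{equation}\label{e:TW}
d\theta^\alpha=\theta^\beta\wedge\omega_\beta{}^\alpha+\ol{\mathcal A_{\alpha\beta}}\,\theta\wedge\theta^{\ol\beta},\qquad
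\omega_\alpha{}^\beta+\ol{\omega_\beta{}^\alpha}=0 .
\end{equation}
The curvature $R_{\alpha\ol\beta\gamma\ol\delta}$ is the coefficient of $\theta^\gamma\wedge\theta^{\ol\delta}$ in $\Theta_\alpha{}^\beta=d\omega_\alpha{}^\beta-\omega_\alpha{}^\gamma\wedge\omega_\gamma{}^\beta$. We put $R_{\gamma\ol\delta}=R_{\alpha\ol\alpha\gamma\ol\delta}$ and $R=R_{\gamma\ol\gamma}$. Indices after a comma denote covariant derivatives, taken from left to right, and the index $0$ after a comma stands for $T$. Barring all indices denotes complex conjugation.

If $\theta=\frac1i\pr r|_D$, then $dr\wedge\theta=i\pr r\wedge\ddbar r$ along $D$, and $d\theta=i\pr\ddbar r|_D$. Therefore, with $dz$ the Lebesgue volume form of $\mathbb C^{n+1}$,
\begin{equation}\label{e:vol}
dr\wedge dV_\theta=2J[r]\,dz\qquad\text{along }D .
\end{equation}

\section{The calculation of the full symbol of the Szeg\H{o} kernel}

In this section we prove Theorem~\ref{t:main} and Corollary~\ref{c:Bergman}. We first characterize $\Pi$ by its action on peak functions. We then check that the right side of \eqref{e:main} has the same action.

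\subsection{Uniqueness of the kernel}
For $p\in D$, take a cut-off function $\psi$ with small support, equal to $1$ near $p$, and put
\[
\chi(y)=r'(y,\ol p),\qquad u_{p,k}=\psi\,e^{k\chi}.
\]
By \eqref{e:pos}, changing $\psi$ changes $u_{p,k}$ by $O(k^{-\infty})$ in $\C^\infty$. Since $d\chi(p)=i\theta\neq0$, smoothing operators send $u_{p,k}$ to $O(k^{-\infty})$.

\begin{lemma}\label{l:peak}
We have $(\Pi u_{p,k})(p)=1+O(k^{-\infty})$.
\end{lemma}

\begin{proof}
The form $\ddbar_b\chi$ vanishes to infinite order at $p$, so \eqref{e:pos} gives $\|\ddbar_bu_{p,k}\|=O(k^{-\infty})$. By the closed range assumption, $v_k=u_{p,k}-\Pi u_{p,k}$ is $O(k^{-\infty})$ in $L^2$. Since $\Pi$ is continuous on $\C^\infty(X)$, every Sobolev norm of $v_k$ grows at most polynomially in $k$. The inequality $\|v_k\|_s^2\leq C_s\|v_k\|_0\|v_k\|_{2s}$ now shows that $v_k=O(k^{-\infty})$ in $\C^\infty(X)$.
\end{proof}

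Write $dV_\theta=\lambda(y)\,dy$ in local coordinates on $D$.

\begin{lemma}\label{l:test}
Let $\mathcal E(x,y)\equiv\int_0^\infty e^{tr'(x,\ol y)}c\,dt$ with $c\in S^d_{\rm cl}$. Then
\begin{equation}\label{e:test}
(\mathcal Eu_{p,k})(p)\sim2\pi^{n+1}k^{d-n}\,\I\Big(\sigma r'(p,\ol y)+\chi(y),\ \ \frac{e^{-f}\lambda}{\lambda(p)}\sum_jk^{-j}\sigma^{d-j}c_j(p,y)\Big),
\end{equation}
where the variables $(y,\sigma)$ are centered at $(p,1)$.
\end{lemma}

\begin{proof}
Substitute $t=k\sigma$. The phase $F=\sigma r'(p,\ol y)+\chi(y)$ has $\re F<0$ for $y\neq p$, and $d_yF(p,\sigma)=i(1-\sigma)\theta$. If $\psi$ has small support, then $|d_yF|\geq\varepsilon(1+\sigma)$ for $|\sigma-1|\geq\frac12$. Integration by parts in $y$ shows that, up to $O(k^{-\infty})$, only a neighborhood of the critical point $(p,1)$ contributes.

Choose coordinates $y=(\zeta,u)\in\mathbb C^n\times\mathbb R$ centered at $p$, with $du=\theta$ and $d\zeta_\alpha=\theta^\alpha$ at $p$. Then $\lambda(p)=1$. For $y\in D$, Taylor's formula in $\mathbb C^{n+1}$ gives
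\[
r'(p,\ol y)+r'(y,\ol p)=-r'_{j\ol k}(p)(y-p)_j\ol{(y-p)_k}+O(|y-p|^3).
\]
So the quadratic part of $F$ is $-|\zeta|^2-iu(\sigma-1+\ell(y))$, where $\ell$ is a linear form. The determinant factor in \eqref{e:SP} is therefore $(\pi/k)^n(2\pi/k)$. Multiplying by the factor $k^{d+1}$ from the substitution gives \eqref{e:test}.
\end{proof}

The next lemma refines the uniqueness argument of \cite[Section 3.1]{HS}.

\begin{lemma}\label{l:unique}
Let $\mathcal E$ be as in Lemma~\ref{l:test}. Suppose that $\ol Z_x\mathcal E\equiv0$ and $Z_y\mathcal E\equiv0$ for every section $Z$ of $T^{1,0}X$, and that $(\mathcal Eu_{p,k})(p)=O(k^{-\infty})$ for every $p\in D$. Then $\mathcal E\equiv0$.
\end{lemma}

\begin{proof}
It suffices to show that $c_0\in\mathcal J$ near each point of the diagonal. Indeed, (F2) then lowers $d$ by one and preserves the hypotheses. By iteration, $\mathcal E$ is of class $\C^l$ for every $l$.

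The leading term of \eqref{e:test} shows that $c_0(p,p)=0$ for every $p$. Since $\ol Z_xr'$ and $Z_yr'$ are flat, (F1) and (F3) give $\ol Z_xc_0\in\mathcal J$ and $Z_yc_0\in\mathcal J$.

Fix $p$. We may assume that $p=0$ and $\pr r/\pr z_{n+1}(0)\neq0$. Let $z$ and $w$ be the holomorphic coordinates of $x$ and $y$. Then $z$, $\ol w$, $\ol z_1,\ldots,\ol z_n$, $w_1,\ldots,w_n$ are formal coordinates on $D\times D$ at $(p,p)$. In these coordinates the fields $\ol Z_x$ and $Z_y$ span the same module as $\pr/\pr\ol z_\alpha$ and $\pr/\pr w_\alpha$, $\alpha\leq n$. The ring of Taylor series modulo $r'(x,\ol y)$ is
\[
\mathcal O[[\ol z_1,\ldots,\ol z_n,w_1,\ldots,w_n]],\qquad\mathcal O=\mathbb C[[z,\ol w]]/(r'(z,\ol w)).
\]
The class of $c_0$ is annihilated by these $2n$ derivations, so it lies in $\mathcal O$. Restriction to the diagonal maps $\mathcal O$ isomorphically onto $\mathbb C[[z,\ol z]]/(r')$, the ring of Taylor series on $D$ at $p$. Since $c_0$ vanishes on the diagonal, its class is zero.

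Thus the Taylor series of $c_0$ is divisible by $r'(x,\ol y)$ at every point of the diagonal. Take real coordinates with $\pr r'(x,\ol y)/\pr x_{2n+1}\neq0$. By the Malgrange division theorem \cite[Theorem 7.5.6]{Hor}, locally $c_0=h\,r'+e$ with $e$ independent of $x_{2n+1}$. Uniqueness in formal division shows that $e$ is flat. Hence $c_0\in\mathcal J$.
\end{proof}

\subsection{The reproducing formula of the ambient metric}
From now on $\Psi=|z_0|^2r$. Let $S$ be the operator whose kernel is the right side of \eqref{e:main}.

\begin{proposition}\label{p:repr}
For every $p\in D$, we have $(Su_{p,k})(p)=1+O(k^{-\infty})$.
\end{proposition}

\begin{proof}
Put $\beta(\ol w,\sigma)=\sum_j(k\sigma)^{-j}b_j(p,\ol w)$. Apply Lemma~\ref{l:test} to $S$, using \eqref{e:ray}. By Lemma~\ref{l:formal}(a) we may take $\sigma G(p,\ol y)$ as a new variable, again called $\sigma$. This gives
\begin{equation}\label{e:goal}
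(Su_{p,k})(p)\sim\I\Big(\sigma r(p,\ol y)+\chi(y),\ \ \sigma^n\beta(\ol y,\sigma)\frac{e^{-f}\lambda}{\lambda(p)}\Big).
\end{equation}
We show that the right side equals $1$.

By \eqref{e:scale} and invariance under dilations of $z_0$, we have $a_j(\Psi,f)=|z_0|^{-2j}b_j(z)$. Also $\det g=-|z_0|^{2n+2}J$, where $J=J[r]$. Apply Lemma~\ref{l:R} with
\[
P=(1,p),\qquad W=(w_0,w),\qquad\chi(W)=r'(w,\ol p),\qquad h(W)=w_0^{-n-1}.
\]
The hypothesis $\pr\chi(P)=\pr\Psi(P)$ holds because $r(p)=0$. We obtain
\[
1=\I\Big(\ol w_0r(p,\ol w)-w_0\ol w_0r(w,\ol w)+\chi(w),\ \ \ol w_0^{\,n+1}\beta(\ol w,\ol w_0)\frac{e^{-f}J}{J(p)}\Big).
\]

Replace $(w_0,\ol w_0)$ by $s=w_0\ol w_0$ and $\sigma=\ol w_0$. The Jacobian contributes the factor $\sigma^{-1}$. Replace $(w,\ol w)$ by $(y,\varrho)$, where $\varrho=r(w,\ol w)$ and $y$ extends the coordinates of $D$. Write $2J\,dw=\Td\lambda\,d\varrho\,dy$. By \eqref{e:vol}, $\Td\lambda=\lambda$ for $\varrho=0$. Lemma~\ref{l:formal}(a) gives
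\begin{equation}\label{e:step}
1=\I\Big(F_0(y,\varrho,\sigma)-s\varrho,\ \ \sigma^n\beta(\ol w,\sigma)\frac{e^{-f}\Td\lambda}{\lambda(p)}\Big),\qquad F_0=\sigma r(p,\ol w)+\chi(w).
\end{equation}
Because of our choice of $h$, the amplitude does not depend on $s$.

At the base point, $dF_0=\ddbar r+\pr r=d\varrho$. Hence $F_0=F_0(y,0,\sigma)+\varrho F_1(y,\varrho,\sigma)$, with $F_1=1$ at the base point. Use $s'=F_1-s$ as a variable in place of $s$. The Jacobian is constant, the amplitude is unchanged, and the phase becomes $F_0(y,0,\sigma)+s'\varrho$. By Lemma~\ref{l:formal}(b), the right sides of \eqref{e:step} and \eqref{e:goal} are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:BS} applied to $r'$, the kernel $\mathcal E=\Pi-S$ has the form required in Lemma~\ref{l:test}. We have $\ol Z_x\Pi=0$, and $Z_y\Pi=0$ because $\Pi$ is self-adjoint. The phase and the symbol of $S$ are almost analytic, so $\ol Z_xS\equiv Z_yS\equiv0$ by (F1). Lemma~\ref{l:peak} and Proposition~\ref{p:repr} give $(\mathcal Eu_{p,k})(p)=O(k^{-\infty})$. Lemma~\ref{l:unique} now shows that $\Pi\equiv S$.
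\end{proof}

\subsection{The Bergman kernel}
We pass to the Bergman kernel by the Forelli--Rudin construction \cite{Lig}.

\begin{proof}[Proof of Corollary~\ref{c:Bergman}]
The function $-\log(-r)$ is strictly plurisubharmonic near $\pr\Omega$. Replace it by its regularized maximum with $|z|^2+C_1$, where $C_1$ is large. This leaves $r$ unchanged near $\pr\Omega$ and makes $-\log(-r)$ strictly plurisubharmonic on $\Omega$. Then
\[
\hat\Omega=\{(z,\zeta)\in\mathbb C^{n+2};\ \hat r:=r(z)+|\zeta|^2<0\}
\]
is strongly pseudoconvex. Give $\hat X=\pr\hat\Omega$ the contact form $\frac1i\pr\hat r$, and take $f=\log J[r]$. Since $J[\hat r]=J[r]$, \eqref{e:vol} shows that $dV=dz\,d(\arg\zeta)$. Expanding in powers of $\zeta$, we see that the Szeg\H{o} kernel $\hat\Pi$, extended sesquiholomorphically to $\hat\Omega\times\hat\Omega$, satisfies
\[
K(z,w)=2\pi\,\hat\Pi\big((z,0),(w,0)\big).
\]
The ambient potential of $\hat r$ is $|z_0|^2r+|z_0\zeta|^2$. In the coordinates $(z_0,z,z_0\zeta)$, its metric is the product of the ambient metric of $r$ with a flat line. So $r$ and $\hat r$ have the same coefficients $b_j$.

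Let $\hat S$ be the right side of \eqref{e:main} for $\hat X$, regarded as a function on $\hat\Omega\times\hat\Omega$ and cut off to a neighborhood of the diagonal of $\hat X$. By \eqref{e:pos} and almost analyticity, its Laplacian in either variable is smooth on the closure of $\hat\Omega\times\hat\Omega$. Apply regularity for the Dirichlet problem to each variable in turn. It shows that $\hat S$ differs from the Poisson integral, in both variables, of its boundary value on $\hat X\times\hat X$ by a function smooth up to the boundary. The kernel $\hat\Pi$ equals the Poisson integral of its own boundary value. Hence, by Theorem~\ref{t:main}, $\hat\Pi-\hat S$ is smooth up to the boundary. Restricting to the diagonal with $\zeta=0$ and using \eqref{e:terms}, we get \eqref{e:Berg}.

Now suppose that $\log J[r]=h\,r^{n+2}$ with $h$ smooth. On $\hat X$ this function agrees with $f'=h(z)(-|\zeta|^2)^{n+2}$, so we may use the extension $f'$ in place of $f$. At $\zeta=0$, all derivatives of $f'$ of order less than $2n+4$ vanish. For $j\leq n+1$, the coefficients formed with $f'$ therefore agree at $\zeta=0$ with those formed with the weight $0$. This proves \eqref{e:BergF}.
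\end{proof}

\section{Calculation by pseudohermitian invariants}

In this section we prove Theorem~\ref{t:coef}.

\subsection{The adapted defining function}
For $m\geq2$, replacing $r$ by $r+hr^m$ preserves $\pr r|_D$ and changes $\det(r_{j\ol k})$ by
\[
m(m-1)\,h\,J[r]\,r^{m-2}+O(r^{m-1}).
\]
Induction on $m$ and Borel's lemma show that an adapted $r$ exists and is unique modulo $O(r^\infty)$. This is a formal version of the adapted complex tubes of \cite{TV}. From now on $r$ is adapted, and identities off $D$ are meant modulo $O(r^\infty)$.

Put $\eta=\pr r$. The fields $\xi$ and $\ol\xi$ span the kernel of the closed form $d\eta=-d\ol\eta$. Their bracket lies in this kernel and is annihilated by $\eta$ and $\ol\eta$, so $[\xi,\ol\xi]=0$. Extend $\theta$ by $\theta=\im\eta$ and write
\[
\xi=N-\tfrac i2T,\qquad N,\ T\text{ real}.
\]
Then $Nr=1$, $[N,T]=0$, and $T$ is the Reeb field of $\theta$ on each level set of $r$.

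\begin{proof}[Proof of \eqref{e:allA}]
Let $v$ be a smooth function. The difference $v(z)-v(z,\ol p)$ lies formally in the ideal generated by $\ol z-\ol p$, and $\xi$ preserves this ideal. Also $\ol\xi\,v(\cdot,\ol p)$ vanishes to infinite order at $p$. Since $T=i(\xi-\ol\xi)$ and $[\xi,\ol\xi]=0$, the Taylor series of $v(\gamma_p(\tau),\ol p)$ is
\[
\sum_m\frac{(i\tau)^m}{m!}(\xi^mv)(p).
\]
In particular, $r(\gamma_p(\tau),\ol p)=i\tau+O(\tau^\infty)$. So \eqref{e:main} and \eqref{e:terms} give
\[
\Pi(\gamma_p(\tau),p)\equiv\frac1{2\pi^{n+1}}\int_0^\infty e^{i\tau t}\sum_jb_j(\gamma_p(\tau),\ol p)\,t^{n-j}\,dt .
\]
Expand $b_j$ in $\tau$. Integration by parts replaces $(i\tau)^mt^{n-j}/m!$ by
\[
(-1)^m\binom{n-j}m\,t^{n-j-m}=\binom{j+m-n-1}m\,t^{n-j-m}.
\]
Collecting powers of $t$ yields \eqref{e:Aj} with the coefficients \eqref{e:allA}.
\end{proof}

For the rest of the paper $f=0$, so $b_0=1$. Define real functions on $D$ by
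\begin{equation}\label{e:Bdef}
B_j=\sum_m\binom{j-n-1}mN^mb_{j-m}.
\end{equation}
Expanding $\xi^m=(N-\frac i2T)^m$ in \eqref{e:allA}, we find
\begin{equation}\label{e:AB}
2\pi^{n+1}A_j=\sum_m\binom{j-n-1}m\Big(\!-\frac i2T\Big)^mB_{j-m}.
\end{equation}

\subsection{The curvature of the ambient metric}
We use the connection of Graham and Lee \cite{GL}, which is particularly simple for adapted $r$. Let $Z_\alpha$ be a unitary frame of the CR structures of the level sets, and let $(\theta^\alpha,\eta)$ be the coframe dual to $(Z_\alpha,\xi)$. Then
\begin{equation}\label{e:struct}
d\eta=-\theta^\alpha\wedge\theta^{\ol\alpha},\qquad
d\theta^\alpha=\theta^\beta\wedge\omega_\beta{}^\alpha+\eta\wedge\ol\nu_\alpha,\qquad\nu_\alpha:=Q_{\alpha\beta}\theta^\beta,
\end{equation}
where $\omega$ is skew-Hermitian and restricts to the Tanaka--Webster connection on each level set.

To see this, note that by \eqref{e:TW} the second equation holds up to a term $dr\wedge\mu^\alpha$. The form $\mu^\alpha$ has no $\theta^{\ol\beta}$ component, because $d\theta^\alpha$ has no $(0,2)$ part. It has no $\theta$ component, because $[N,T]=0$. So it can be absorbed into the $dr$ component of $\omega$. That component is skew-Hermitian because $d(\theta^\alpha\wedge\theta^{\ol\alpha})=0$.

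We write $\nabla$ for the connection $\omega$, and we regard the tensors in \eqref{e:abbr} as defined on all level sets. Objects of the ambient metric carry a tilde. On the ambient space we use the frame
\[
e_0=\pr/\pr z_0,\qquad e_\alpha=z_0^{-1}Z_\alpha,\qquad e_\infty=z_0^{-1}\xi,
\]
which is dual to $dz_0$, $z_0\theta^\alpha$, $z_0\eta$. The nonzero components of the metric and its inverse are
\begin{equation}\label{e:metric}
\begin{aligned}
&g_{\alpha\ol\beta}=h_{\alpha\ol\beta},&&g_{0\ol\infty}=g_{\infty\ol0}=1,&&g_{0\ol0}=r,\\
&g^{\alpha\ol\beta}=h_{\alpha\ol\beta},&&g^{0\ol\infty}=g^{\infty\ol0}=1,&&g^{\infty\ol\infty}=-r.
\end{aligned}
\end{equation}
The Levi-Civita connection is
\begin{equation}\label{e:conn}
\begin{split}
\Td\nabla e_0&=\theta^\alpha e_\alpha+\eta\,e_\infty,\\
\Td\nabla e_\alpha&=\omega_\alpha{}^\beta e_\beta-\nu_\alpha e_0+(r\nu_\alpha-\theta^{\ol\alpha})e_\infty,\\
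\Td\nabla e_\infty&=\ol\nu_\alpha e_\alpha .
\end{split}
\end{equation}
Indeed, this connection preserves \eqref{e:metric}, and it is torsion free by \eqref{e:struct}. In this frame each curvature component is $|z_0|^{-2}$ times a function of $z$. We record all values at $z_0=1$.

\begin{lemma}\label{l:curv}
Curvature components with an index $0$ or $\ol0$ vanish, as do those with three or more indices from $\{\infty,\ol\infty\}$. The others are determined by the K\"ahler symmetries and
\begin{equation}\label{e:curv}
\begin{aligned}
\Td R_{\alpha\ol\beta\gamma\ol\delta}&=R_{\alpha\ol\beta\gamma\ol\delta}-rQ_{\alpha\gamma}Q_{\ol\beta\ol\delta},&
\Td R_{\infty\ol\beta\gamma\ol\delta}&=Q_{\ol\beta\ol\delta,\gamma},\\
\Td R_{\infty\ol\beta\infty\ol\delta}&=\nabla_\xi Q_{\ol\beta\ol\delta},&
\Td R_{\infty\ol\infty\gamma\ol\delta}&=-M_{\gamma\ol\delta}.
\end{aligned}
\end{equation}
The Ricci and scalar curvatures are
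\begin{equation}\label{e:ricci}
\Td R_{\alpha\ol\beta}=R_{\alpha\ol\beta},\qquad\Td R_{\alpha\ol\infty}=V_\alpha,\qquad\Td R_{\infty\ol\infty}=-q,\qquad\Td R=R+rq .
\end{equation}
Moreover,
\begin{align}
\nabla_\xi Q_{\alpha\beta}&=0,\qquad\nabla_{\ol\xi}Q_{\alpha\beta}=iQ_{\alpha\beta,0},\label{e:xiQ}\\
\nabla_\xi R_{\alpha\ol\beta\gamma\ol\delta}&=Q_{\ol\beta\ol\delta,\alpha\gamma}+Q_{\alpha\gamma}Q_{\ol\beta\ol\delta}-h_{\gamma\ol\beta}M_{\alpha\ol\delta}-h_{\gamma\ol\delta}M_{\alpha\ol\beta},\label{e:xiRm}\\
\nabla_\xi R_{\gamma\ol\delta}&=V_{\ol\delta,\gamma}-q\,h_{\gamma\ol\delta},\qquad\xi R=\ol U-nq,\label{e:xiRic}\\
\nabla_\xi V_\alpha&=-q_{,\alpha}-Q_{\alpha\beta}V_{\ol\beta}.\label{e:xiV}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e:conn}, $\Td\nabla(z_0e_0)$ is the identity on $(1,0)$ vectors, so the curvature annihilates $e_0$. The remaining curvature forms are
\begin{align*}
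\Td\Theta_{\alpha\ol\beta}&=\Theta_\alpha{}^\beta+\nu_\alpha\wedge\theta^\beta+\theta^{\ol\alpha}\wedge\ol\nu_\beta-r\,\nu_\alpha\wedge\ol\nu_\beta,\\
\Td\Theta_{\infty\ol\beta}&=\nabla Q_{\ol\beta\ol\delta}\wedge\theta^{\ol\delta}-M_{\gamma\ol\beta}\,\theta^\gamma\wedge\ol\eta,\qquad
\Td\Theta_{\infty\ol\infty}=-\nu_\gamma\wedge\ol\nu_\gamma .
\end{align*}
Reading off components gives \eqref{e:curv}. Taking traces with \eqref{e:metric} gives \eqref{e:ricci}. The form $\Td\Theta_{\infty\ol\beta}$ has type $(1,1)$, so its $\ol\eta\wedge\theta^{\ol\delta}$ component vanishes. Together with $\ol\xi=\xi+iT$, this proves \eqref{e:xiQ}.

By \eqref{e:conn}, the Bianchi identity $\Td\nabla_\infty\Td R_{\alpha\ol\beta\gamma\ol\delta}=\Td\nabla_\gamma\Td R_{\alpha\ol\beta\infty\ol\delta}$ reads
\[
\nabla_\xi\big(R_{\alpha\ol\beta\gamma\ol\delta}-rQ_{\alpha\gamma}Q_{\ol\beta\ol\delta}\big)
=Q_{\ol\beta\ol\delta,\alpha\gamma}-rQ_{\alpha\gamma}\nabla_\xi Q_{\ol\beta\ol\delta}-h_{\gamma\ol\beta}M_{\alpha\ol\delta}-h_{\gamma\ol\delta}M_{\alpha\ol\beta}.
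\]
This is \eqref{e:xiRm}, and its traces are \eqref{e:xiRic}. In the same way, $\Td\nabla_\infty\Td R_{\alpha\ol\infty}=\Td\nabla_\alpha\Td R_{\infty\ol\infty}$ is \eqref{e:xiV}.
\end{proof}

The statement about universal polynomials in Theorem~\ref{t:coef} follows. By \eqref{e:conn} and \eqref{e:curv}, each $\xi^mb_j$ is a polynomial in $r$ and in the iterated derivatives of $\Rm$, $Q$, $\ol Q$ along $Z_\alpha$, $Z_{\ol\alpha}$, $T$, $\xi$. The torsion and curvature of $\nabla$ were expressed above through pseudohermitian tensors. So we can commute each $\nabla_\xi$ inward and then remove it by \eqref{e:xiQ} and \eqref{e:xiRm}.

Next we compute the two differential operators that occur in \eqref{e:LuK}. Let $\Td E$ be the tensor $E$ of \eqref{e:abbr} formed with the ambient curvature, and let $\Td\dv\,\Td\dv\,\Td E$ be its double divergence.

\begin{lemma}\label{l:div}
For a real function $v(z)$, at $z_0=1$,
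\begin{equation}\label{e:lap}
\Td\Delta\big(|z_0|^{-2l}v\big)=\Delta v+(n-2l)Nv-r\,\xi\ol\xi v .
\end{equation}
On $D$,
\begin{equation}\label{e:divdiv}
\Td\dv\,\Td\dv\,\Td E=\re E_{\alpha\ol\beta,\beta\ol\alpha}+2(n-2)\re\Td E_{\alpha\ol\infty,\ol\alpha}+(n-2)^2\Td E_{\infty\ol\infty}-N\big(|\Td\Ric|^2+4\Td R^2\big),
\end{equation}
where the comma refers to $\nabla$ and
\begin{equation}\label{e:Einf}
\Td E_{\alpha\ol\infty}=Q_{\alpha\gamma,\ol\delta}R_{\delta\ol\gamma}+4RV_\alpha,\qquad
\Td E_{\infty\ol\infty}=-R_{\beta\ol\alpha}M_{\alpha\ol\beta}-4Rq .
\end{equation}
\end{lemma}

\begin{proof}
Consider a $(1,0)$ form with components $z_0^a\ol z_0^{\,b}w_I(z)$. By \eqref{e:metric} and \eqref{e:conn}, its divergence at $z_0=1$ is
\begin{equation}\label{e:div}
w_{\alpha,\ol\alpha}+(n+b)w_\infty+\ol\xi w_0-r\,\ol\xi w_\infty .
\end{equation}
For the form $\pr(|z_0|^{-2l}v)$ we have $b=-l$ and $(w_0,w_\alpha,w_\infty)=(-lv,v_{,\alpha},\xi v)$. The Laplacian is real, so taking the real part of \eqref{e:div} gives \eqref{e:lap}.

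The components of $\Td E$ are $|z_0|^{-4}$ times functions of $z$, and they vanish if an index is $0$ or $\ol0$. For the form $g^{K\ol J}\Td\nabla_K\Td E_{I\ol J}$, we therefore have $b=-2$ and, by \eqref{e:conn},
\begin{align*}
w_0&=-\tr\Td E=-|\Td\Ric|^2-4\Td R^2,\\
w_\alpha&=\Td E_{\alpha\ol\beta,\beta}+(n-2)\Td E_{\alpha\ol\infty}+O(r),\\
w_\infty&=\Td E_{\infty\ol\beta,\beta}+(n-2)\Td E_{\infty\ol\infty}+O(r).
\end{align*}
On $D$, the inverse metric pairs an index $\infty$ only with an index $0$. Hence contractions of undifferentiated curvature tensors run over Greek indices only. This gives $\Td E_{\alpha\ol\beta}=E_{\alpha\ol\beta}$ and \eqref{e:Einf} on $D$. The double divergence of a Hermitian tensor is real, so the real part of \eqref{e:div} is \eqref{e:divdiv}.
\end{proof}

\subsection{The third and the fourth coefficient}
Put $v=R+rq$. This is $\Td R$ at $z_0=1$. By \eqref{e:lap}, the value of $\Td\Delta\Td R$ at $z_0=1$ is
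\[
v_1=\Delta v+(n-2)Nv-r\,\xi\ol\xi v .
\]

\begin{lemma}\label{l:normal}
On $D$ we have
\begin{align}
Nv&=\re U-(n-1)q,\qquad Nq=\re\big(iQ_{\alpha\beta,0}Q_{\ol\alpha\ol\beta}\big),\label{e:n1}\\
\xi\ol\xi v&=-\Delta q-2\re(Q_{\alpha\beta}V_{\ol\alpha})_{,\ol\beta}-(n-2)Nq,\qquad N^2v=\xi\ol\xi v-\tfrac14T^2R,\label{e:n2}\\
Nv_1&=\Delta Nv-\re(Q_{\alpha\beta}R_{,\ol\alpha})_{,\ol\beta}+(n-2)N^2v-\xi\ol\xi v,\label{e:n3}\\
N|\Td\Rm|^2&=2\re\big(R_{\beta\ol\alpha\delta\ol\gamma}Q_{\alpha\gamma,\ol\beta\ol\delta}\big)-4R_{\beta\ol\alpha}M_{\alpha\ol\beta}-4|Q_{\alpha\beta,\ol\gamma}|^2,\label{e:n4}\\
N|\Td\Ric|^2&=2\re\big(R_{\beta\ol\alpha}V_{\alpha,\ol\beta}\big)-2Rq-2|V|^2.\label{e:n5}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e:xiRic},
\begin{equation}\label{e:xibarv}
\ol\xi v=U-(n-1)q+r\,\ol\xi q .
\end{equation}
Together with \eqref{e:xiQ}, this gives \eqref{e:n1}.

The field $\xi$ preserves the volume form $dr\wedge dV_\theta$, so $\xi\dv Y=\dv[\xi,Y]$ for every vector field $Y$. Here $\dv(Y_\alpha Z_{\ol\alpha})=Y_{\alpha,\ol\alpha}$. By \eqref{e:struct},
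\[
[\xi,Z_\alpha]=\nabla_\xi Z_\alpha,\qquad[\xi,Z_{\ol\alpha}]=\nabla_\xi Z_{\ol\alpha}-Q_{\ol\alpha\ol\beta}Z_\beta .
\]
Take first $Y=V_\alpha Z_{\ol\alpha}$ and use \eqref{e:xiV}. Then take $Y=\frac12(v_{,\alpha}Z_{\ol\alpha}+v_{,\ol\alpha}Z_\alpha)$. We get
\[
\re\xi U=-\Delta q-2\re(Q_{\alpha\beta}V_{\ol\alpha})_{,\ol\beta},\qquad
\xi\Delta v=\Delta\xi v-(Q_{\ol\alpha\ol\beta}v_{,\alpha})_{,\beta}.
\]
The operator $\xi\ol\xi=N^2+\frac14T^2$ is real. So applying $\xi$ to \eqref{e:xibarv} and taking the real part gives \eqref{e:n2}. The real part of the formula for $\xi\Delta v$ gives \eqref{e:n3}.

Finally, \eqref{e:metric}, \eqref{e:curv} and \eqref{e:ricci} show that
\begin{align*}
|\Td\Rm|^2&=|R_{\alpha\ol\beta\gamma\ol\delta}-rQ_{\alpha\gamma}Q_{\ol\beta\ol\delta}|^2-4r|Q_{\alpha\beta,\ol\gamma}|^2+O(r^2),\\
|\Td\Ric|^2&=|\Ric|^2-2r|V|^2+O(r^2).
\end{align*}
Apply $\xi$, use \eqref{e:xiRm} and \eqref{e:xiRic}, and take real parts. This gives \eqref{e:n4} and \eqref{e:n5}.
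\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:coef}]
By \eqref{e:LuK}, near $D$,
\[
b_1=\tfrac12v,\qquad b_2=\tfrac13v_1+\tfrac1{24}\big(|\Td\Rm|^2-4|\Td\Ric|^2+3v^2\big).
\]
Hence $B_0=1$ and $B_1=\frac12R$. Now \eqref{e:AB} gives $A_0$, $A_1$ and \eqref{e:A23}. Next, by \eqref{e:Bdef},
\[
B_2=b_2-(n-1)Nb_1=L_2+\Big(\frac{n-2}3-\frac{n-1}2\Big)Nv=L_2-\frac{n+1}6\,Nv .
\]
Since $\re U=-\im\mathcal A_{\alpha\beta,\ol\beta\ol\alpha}$, \eqref{e:n1} gives \eqref{e:B2}.

On $D$, the cubic terms of $b_3$ agree with those of $L_3$. We evaluate the other terms by \eqref{e:lap} with $l=2$ and by \eqref{e:divdiv}. The result is
\begin{align*}
24(b_3-L_3)={}&3(n-2)\Delta Nv+3(n-4)Nv_1+\tfrac{n-4}2\,N\big(|\Td\Rm|^2-4|\Td\Ric|^2+8v^2\big)\\
&+N\big(|\Td\Ric|^2+4v^2\big)-2(n-2)\re\Td E_{\alpha\ol\infty,\ol\alpha}-(n-2)^2\Td E_{\infty\ol\infty}.
\end{align*}
By \eqref{e:Bdef}, $B_3=b_3-(n-2)Nb_2+\frac14(n-1)(n-2)N^2v$. Therefore
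\begin{align*}
24(B_3-L_3)={}&3(n-2)\Delta Nv+(4-5n)Nv_1+6(n-1)(n-2)N^2v\\
&-\tfrac n2N|\Td\Rm|^2+(2n+1)N|\Td\Ric|^2+2(n-6)R\,Nv\\
&-2(n-2)\re\Td E_{\alpha\ol\infty,\ol\alpha}-(n-2)^2\Td E_{\infty\ol\infty}.
\end{align*}
By \eqref{e:n3} and the second formula in \eqref{e:n2}, the first line on the right equals
\[
-2(n+1)\Delta Nv+(5n-4)\re(Q_{\alpha\beta}R_{,\ol\alpha})_{,\ol\beta}+n(n+1)\,\xi\ol\xi v-\tfrac14(n-2)^2T^2R .
\]
Substituting \eqref{e:Einf}, \eqref{e:n1}, \eqref{e:n2}, \eqref{e:n4} and \eqref{e:n5} gives \eqref{e:B3}.
\end{proof}

\begin{example}
The constants can be checked on an example with nonzero torsion; this is not used in the proofs. Let $X=\{|\im z|=\frac12\}\subset\mathbb C^{n+1}/\mathbb Z^{n+1}$, with the adapted defining function $r=2|\im z|-1$. In a suitable frame $Q$ is minus the identity matrix, and
\[
iQ_{\alpha\beta,0}=-2Q_{\alpha\beta},\qquad
R_{\alpha\ol\beta\gamma\ol\delta}=h_{\alpha\ol\beta}h_{\gamma\ol\delta}+h_{\alpha\ol\delta}h_{\gamma\ol\beta}-Q_{\alpha\gamma}Q_{\ol\beta\ol\delta}.
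\]
All horizontal derivatives of these tensors vanish. Theorem~\ref{t:coef} gives
\[
B_1=\frac{n^2}2,\qquad B_2=\frac{n(n-1)(n^2+n+2)}8,\qquad B_3=\frac{n^2(n-2)(n^3+2n^2+5n-2)}{48}.
\]
On the other hand, Fourier analysis in $\re z$ gives
\[
\Pi(\gamma_p(\tau),p)\equiv\frac1{2\pi^{n+1}}\int_0^\infty\frac{\Lambda((1+i\tau)t)}{\Lambda(t)}\,t^n\,dt,\qquad\Lambda(t)=\int_{S^n}e^{ty_1}dy .
\]
The function $\Lambda$ is a multiple of $t^{-(n-1)/2}I_{(n-1)/2}(t)$, and the asymptotic series of the Bessel function yields the same three values.
\end{example}

\end{document}
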